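\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\V{\mathcal{V}}
\newcommand\D{\mathcal{D}}
\newcommand\one{\mathbf{1}}
\newcommand\M{\mathrm{M}_A}
\newcommand\dss{\,\frac{ds}{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for the higher order Neumann problem]{A short proof of well posedness of the higher order Neumann problem with self-adjoint coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barton, Hofmann and Mayboroda solved the Neumann problem in the half-space, with data in $L^2$ or $\dot W^2_{-1}$, for elliptic operators of order $2m$ whose coefficients are bounded, self-adjoint and independent of the vertical variable. We give a short and self-contained proof of both results, including the square function estimates and uniqueness. The main estimate is obtained by differentiating a minimum energy with respect to a scale parameter. The only harmonic analysis required is Plancherel's theorem, the maximal theorem and Carleson's lemma.
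\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the well posedness theorems of Barton, Hofmann and Mayboroda \cite{BHM18} for the Neumann problem in $\R^{n+1}_+=\{(x,t):x\in\R^n,\ t>0\}$. The operators in question are
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u),
\end{equation}
where $m,n\geq1$ and the coefficients are complex and measurable. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$. Our standing hypotheses are those of \cite{BHM18}, namely
\begin{equation}\label{eqn:A}
A=A(x),\qquad \|A\|_{L^\infty}\leq\Lambda,\qquad A_{\alpha\beta}=\overline{A_{\beta\alpha}},
\end{equation}
and, for some $\lambda>0$, all $\varphi\in C_0^\infty(\R^{n+1})$ and all $t\in\R$,
\begin{equation}\label{eqn:elliptic}
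\langle\nabla^m\varphi(\cdot,t),A\nabla^m\varphi(\cdot,t)\rangle\geq\lambda\|\nabla^m\varphi(\cdot,t)\|^2.
\end{equation}

Neumann data are defined by duality with the Dirichlet data $\Tr\varphi=\nabla^{m-1}\varphi(\cdot,0)$. Following \cite{BHM18}, let $\varphi_k=\partial_t^k\varphi(\cdot,0)$ and
\begin{equation}\label{eqn:E}
\E\varphi(\cdot,t)=\sum_{k=0}^{m-1}\frac{t^k}{k!}\,e^{-(-t^2\Delta_x)^m}\varphi_k.
\end{equation}
For a solution of $Lu=0$ in $\R^{n+1}_+$, and for $\varphi\in C_0^\infty(\R^{n+1})$, set
\begin{equation}\label{eqn:M}
\langle\Tr\varphi,\M u\rangle=\lim_{\varepsilon\to0^+}\lim_{T\to\infty}\int_\varepsilon^T\langle\nabla^m\E\varphi(\cdot,t),A\nabla^mu(\cdot,t)\rangle\,dt.
\end{equation}
Given an array $g=(g_\gamma)_{|\gamma|=m-1}$, the equation $\M u=g$ means that this limit equals $\langle\Tr\varphi,g\rangle$ for every~$\varphi$. For the solutions in the first theorem below, $\E\varphi$ may be replaced by $\varphi$; see Lemma~\ref{lem:weak}.

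\begin{thm}[\cite{BHM18}]\label{thm:main}
Assume \eqref{eqn:A} and \eqref{eqn:elliptic}. For every array $g\in L^2(\R^n)$ there is a function $w$ with $Lw=0$ in $\R^{n+1}_+$, $\M w=g$, and
\begin{equation}\label{eqn:main}
\int_0^\infty\|\nabla^m\partial_tw(\cdot,t)\|^2\,t\,dt+\sup_{t>0}\|\nabla^mw(\cdot,t)\|^2\leq C\|g\|^2,
\end{equation}
where $C=C(n,m,\lambda,\Lambda)$. Any solution with the same data for which the left side is finite differs from $w$ by a polynomial of degree at most $m-1$.
\end{thm}

The method also gives the companion result for rough data.

\begin{thm}[\cite{BHM18}]\label{thm:rough}
Assume \eqref{eqn:A} and \eqref{eqn:elliptic}. For every array $g\in\dot W^2_{-1}(\R^n)$ there is a function $v$ with $Lv=0$ in $\R^{n+1}_+$, $\M v=g$, and
\begin{equation*}
\int_0^\infty\|\nabla^mv(\cdot,t)\|^2\,t\,dt\leq C\|g\|_{\dot W^2_{-1}(\R^n)}^2,
\end{equation*}
where $C=C(n,m,\lambda,\Lambda)$. Any solution with the same data for which the left side is finite differs from $v$ by a polynomial of degree at most $m-1$.
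\end{thm}

Let us recall the earlier work. For $m=1$, the $L^2$ Neumann problem was solved by means of Rellich identities by Jerison and Kenig \cite{JK81}, for the Laplacian in Lipschitz domains, and by Kenig and Pipher \cite{KP93}, for real symmetric coefficients. Auscher, Axelsson and McIntosh \cite{AAM10} treated complex self-adjoint coefficients. Their square function bounds come from the quadratic estimates of \cite{AKM06}, which extend the solution of the Kato problem \cite{AHLMT02}. Mourgoglou \cite{Mou26} has recently shown that for $n\geq2$, without symmetry, the $L^p$ Neumann problem can fail for every $1<p<\infty$.

For general $m$, the only proof of Theorems~\ref{thm:main} and~\ref{thm:rough} known to us is the original one, and the later $L^p$ results of Barton \cite{Bar21,Bar25} build on it. That proof combines a one-sided Rellich inequality with three substantial inputs. The first is the boundedness of layer potentials \cite{BHM17,BHM19a}, which rests on the fundamental solution and on a local $T(b)$ theorem from \cite{GH12}. The second is a set of four trace theorems \cite{BHM19b}. The third is the equivalence between well posedness and invertibility of layer potentials \cite{Bar17}. Existence is then obtained by the method of continuity from an explicitly solved model operator.

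We use none of these results, nor the solution of the Kato problem. The reason this is possible is that self-adjointness, which gives the Rellich inequality, also gives the square function estimate. After a Fourier transform in $t$, the task is to show that the solution operator at vertical frequency $\tau$ varies slowly with~$\tau$. At horizontal frequencies well below $|\tau|$ the $m$th gradient of a function is almost purely vertical, and at those well above $|\tau|$ it is almost purely horizontal. We therefore minimize the energy over sums of a vertical array $he_\perp$ and a horizontal gradient $\nabla^m_x\phi$, penalizing frequencies above $1/s$ in $h$ and frequencies below $1/s$ in~$\phi$. The minimum is bounded, and its derivative in $\log s$ is a weighted difference of the two penalties. Carleson's lemma bounds the second penalty by a small multiple of the first plus an acceptable error. Hence both are integrable against $ds/s$. No stopping time is needed.

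Several ingredients are borrowed. Lemma~\ref{lem:para} is the familiar $T(1)$ argument of Fefferman and Stein \cite{FS72} and Coifman and Meyer \cite{CM86}, for operators without pointwise kernel bounds as in \cite{AHLMT02,AKM06}. Lemma~\ref{lem:local} uses the method of weights of Davies \cite{Dav95}. Hodge decompositions for the horizontal operator, smoothed at a scale set apart by a small parameter, were used to bound square functions by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP15}. Controlling an error by the change of a minimum energy across scales is a standard idea in quantitative homogenization \cite{AS16}. Lemma~\ref{lem:rellich} is a finite difference form of the Rellich inequality of \cite{BHM18}, and vertical translation of finite energy solutions was studied for $m=1$ by Maekawa and Miura \cite{MM13}. Passing between square function and trace estimates by duality, as in Lemma~\ref{lem:trace}, is also standard; compare \cite{CJS89,BHM19b}. We have not seen the argument of Lemma~\ref{lem:key} or that of Theorem~\ref{thm:unique} elsewhere.

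The bounds of \cite{BHM17,BHM19a,BHM19b} hold without self-adjointness, and \cite{BHM18} also uses them to prove a perturbation theorem for non-self-adjoint coefficients. We do not reprove that theorem.

The paper is organized as follows. Section~\ref{sec:dfn} fixes notation, Section~\ref{sec:known} lists the textbook facts that we quote, and Section~\ref{sec:boundary} contains three elementary lemmas. The main estimate is proved in Section~\ref{sec:quadratic} and transferred to $\R^{n+1}$ in Section~\ref{sec:newton}. Section~\ref{sec:rellich} treats the Rellich inequality and uniqueness. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Definitions}\label{sec:dfn}

Unless we say otherwise, $C$ depends only on $n$, $m$, $\lambda$ and~$\Lambda$.

\subsection{Arrays and function spaces}
We write a multiindex as $\alpha=(\alpha_\parallel,\alpha_\perp)$, where $\alpha_\perp$ counts derivatives in~$t$. Among the arrays indexed by $|\alpha|=m$, let $e_\perp$ be the unit array at $\alpha=(0,m)$. Inner products are conjugate linear in the first variable. A subscript $+$, $-$ or $\R^{n+1}$ on a norm or inner product indicates $L^2$ of the upper half-space, the lower half-space or the whole space. For a function of $(x,t)$ we put
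\[u(t)=u(\cdot,t),\qquad u^s(t)=u(t+s),\qquad \delta_su=u^s-u.\]
The unitary Fourier transform in $x$ is $\widehat f(\xi)$, normalized so that $\partial_j$ becomes $i\xi_j$; for distributions it is considered only on $\xi\neq0$. We let $\theta(r)=\min(r,1/r)$, so that $\int_0^\infty\theta(s|\xi|)^2\,ds/s=1$.

The space $\dot W^2_m(\Omega)$ consists of the functions with $\nabla^mu\in L^2(\Omega)$, modulo polynomials of degree less than~$m$. The dual of $\dot W^2_1(\R^n)$ is $\dot W^2_{-1}(\R^n)$, and $H^k$ is the inhomogeneous Sobolev space on~$\R^n$.

\subsection{Elliptic operators and solutions}
Let
\[E(\varphi,u)=\langle\nabla^m\varphi,A\nabla^mu\rangle_+,\qquad
S(u)^2=\int_0^\infty\|\nabla^mu(t)\|^2\,t\,dt=\int_0^\infty\|\nabla^mu^s\|_+^2\,ds.\]
A \emph{solution} is a function $u$ with $\nabla^mu\in L^2_{\mathrm{loc}}(\R^{n+1}_+)$ and $E(\varphi,u)=0$ for all $\varphi\in C_0^\infty(\R^{n+1}_+)$. It is an \emph{energy solution} if $u\in\dot W^2_m(\R^{n+1}_+)$. Both classes are preserved by $u\mapsto u^s$ for $s>0$.

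Apply \eqref{eqn:elliptic} to functions equal to $\sum_{k\leq m}t^kf_k(x)/k!$ near $t=0$. By density of $C^\infty_0(\R^n)$ in $\dot W^2_{m-k}(\R^n)$ we obtain
\begin{equation}\label{eqn:slice}
\langle F,AF\rangle\geq\lambda\|F\|^2\quad\text{if $F\in L^2(\R^n)$ has the form }F_\alpha=\partial^{\alpha_\parallel}f_{\alpha_\perp}.
\end{equation}
This covers square integrable slices of $m$th gradients. It also covers the arrays
\[\nabla_\tau^m\psi=\bigl((i\tau)^{\alpha_\perp}\partial^{\alpha_\parallel}\psi\bigr)_{|\alpha|=m},\qquad\psi\in H^m,\ \tau\in\R,\]
and the arrays $he_\perp+\nabla_0^m\phi$ with $h\in L^2$ and $\phi\in H^m$. For $\tau\neq0$ and $F\in L^2(\R^n)$, the Lax--Milgram theorem gives a unique $K_\tau F\in\nabla_\tau^mH^m$ with
\begin{equation}\label{eqn:K}
\langle\nabla_\tau^m\psi,AK_\tau F\rangle=\langle\nabla_\tau^m\psi,F\rangle\quad\text{for all }\psi\in H^m,
\end{equation}
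and $\|K_\tau F\|\leq\|F\|/\lambda$.

\subsection{Profiles}
Boundary data will enter through extensions of the following kind.

\begin{defn}
An array $\Phi(t)\in L^2(\R^n)$, $t\geq0$, is a \emph{profile} with majorant $\rho\in L^2(\R^n)$ if $\widehat\Phi(\xi,t)$ is smooth in $t$ and
\[|\partial_t^j\widehat\Phi(\xi,t)|\leq|\xi|^je^{-t|\xi|}\rho(\xi),\qquad j=0,1,2.\]
We extend profiles by zero to $t<0$.
\end{defn}

By Plancherel's theorem, $\|\delta_s\Phi\|_+^2\leq C\int\min(1,s|\xi|)^2|\xi|^{-1}\rho^2\,d\xi$ and $\|\delta_s\Phi\|_-^2\leq\int\min(s,|\xi|^{-1})\rho^2\,d\xi$ for $s>0$. Fubini's theorem and dominated convergence give
\begin{equation}\label{eqn:profile}
\int_0^\infty\|\delta_s\Phi\|_+^2\,\frac{ds}{s^2}\leq C\|\rho\|^2,\qquad\lim_{s\to\infty}\frac1s\|\delta_s\Phi\|_{\R^{n+1}}^2=0.
\end{equation}

\section{Known results}\label{sec:known}

Besides the Hardy--Littlewood maximal theorem we quote two lemmas. Neither involves the operator~$L$.

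\begin{lem}[Carleson's lemma, {\cite[Chapter~II, \S2]{Ste93}}]\label{lem:carleson}
Let $\mu$ be a measure on $\R^{n+1}_+$ with $\mu(B\times(0,r))\leq c\,r^n$ for every ball $B\subset\R^n$, where $r$ is the radius of~$B$. Then for Borel functions $f$,
\[\int|f|^2\,d\mu\leq Cc\int_{\R^n}\sup_{|y-x|<s}|f(y,s)|^2\,dx.\]
\end{lem}

\begin{lem}\label{lem:sobolev}
Let $u\in\dot W^2_m(\R^{n+1}_+)$.
\begin{enumerate}
\item[(a)] $u$ has an extension to $\dot W^2_m(\R^{n+1})$ of comparable norm. The same holds for any other half-space.
\item[(b)] There are $\varphi_j\in C_0^\infty(\R^{n+1})$ with $\|\nabla^m(\varphi_j-u)\|_+\to0$. If $\nabla^{m-1}u$ or $\nabla^m\partial_tu$ is in $L^2(\R^{n+1}_+)$, we may require convergence of that derivative as well. Also, $C_0^\infty(\R^{n+1})$ is dense in $\dot W^2_m(\R^{n+1})$.
\item[(c)] $\int|\xi|\,|\widehat{\Tr u}|^2\,d\xi\leq C\|\nabla^mu\|_+^2$.
\item[(d)] If $\partial_t^ku(0)=0$ for $0\leq k<m$, then $u$ is a limit in $\dot W^2_m(\R^{n+1}_+)$ of functions in $C_0^\infty(\R^{n+1}_+)$.
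\end{enumerate}
\end{lem}

These standard facts follow from higher order reflection for (a), reflection and the Fourier transform for (b) and (c), and Hardy's inequality for~(d). We use (b) together with the inequality $\|f(0)\|^2\leq2\|f\|_+\|\partial_tf\|_+$, which gives convergence of traces. By (d), $E(u,v)=0$ whenever $u$ has vanishing traces and $v$ is an energy solution.

\section{Boundary values and energy solutions}\label{sec:boundary}

If $\nabla^mu\in L^2(\R^n\times(0,1))$, then the traces $u_k=\partial_t^ku(0)$, $k<m$, are tempered, and \eqref{eqn:E} defines a function $\E u$ with the same traces. Thus $u-\E u$ may be extended by zero to $t<0$ without creating a singular part in its $m$th gradient. Since $\Tr u$ is the distributional limit of $s^{-1}\int_0^s\nabla^{m-1}u(t)\,dt$, we also have
\begin{equation}\label{eqn:weaklimit}
\|\nabla_x\Tr u\|\leq C\sup_{s>0}\frac1s\int_0^s\|\nabla^mu(t)\|\,dt.
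\end{equation}

\begin{lem}\label{lem:profile}
\textup{(a)} If $\nabla_x\Tr u\in L^2(\R^n)$, then $(\nabla^m\E u)(\pm t)$, $t\geq0$, are profiles with majorant $C|\xi|\,|\widehat{\Tr u}|$. In particular, $\|\nabla^m\E u\|_\pm^2\leq C\int|\xi|\,|\widehat{\Tr u}|^2\,d\xi$.

\textup{(b)} If $g\in L^2(\R^n)$, there is a profile $G$ with majorant $C|\widehat g|$ such that $\langle\nabla^m\varphi,G\rangle_+=\langle\Tr\varphi,g\rangle$ for all $\varphi\in C_0^\infty(\R^{n+1})$.
\end{lem}

\begin{proof}
(a) Let $\chi_k(r)=r^ke^{-r^{2m}}/k!$. The Fourier transform of $\partial^\alpha\E u$ is
\[\sum_{k<m}(i\xi)^{\alpha_\parallel}|\xi|^{\alpha_\perp-k}\chi_k^{(\alpha_\perp)}(t|\xi|)\,\widehat{u_k}(\xi).\]
Each derivative of $\chi_k$ is $O(e^{-|r|})$, and $|\xi|^{m-k}|\widehat{u_k}|\leq C|\xi|\,|\widehat{\Tr u}|$.

(b) Define vector fields by $\widehat{H_\gamma}(\xi,t)=(i\xi/|\xi|,-1)e^{-t|\xi|}\widehat{g_\gamma}(\xi)$. They are divergence free, so $\langle\nabla\partial^\gamma\varphi,H_\gamma\rangle_+=\langle\partial^\gamma\varphi(0),g_\gamma\rangle$. Sum over $\gamma$ and let $G_\alpha$ collect the terms paired with~$\partial^\alpha\varphi$.
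\end{proof}

\begin{lem}\label{lem:weak}
Let $u$ be an energy solution, or a solution with $\sup_{t>0}\|\nabla^mu(t)\|<\infty$. Then $\langle\Tr\varphi,\M u\rangle=E(\E\varphi,u)=E(\varphi,u)$ for all $\varphi\in C_0^\infty(\R^{n+1})$.
\end{lem}

\begin{proof}
Let $\psi=\E\varphi-\varphi$. In the first case $E(\psi,u)=0$ by Lemmas~\ref{lem:profile} and~\ref{lem:sobolev}(d). For the second, note that if $0\leq j\leq m$, then $\|\nabla^j\psi(t)\|$ is $O(t^{m-j})$ as $t\to0$ and, by Young's inequality, $O(t^{m-1-j-n/2})$ as $t\to\infty$. Cutting $\psi$ off smoothly at heights $\varepsilon$ and $T$ therefore changes it by $O(\varepsilon+T^{-n/2})$ in the norm $\int_0^\infty\|\nabla^m\psi(t)\|\,dt$. After a further cutoff in $x$, we see that $\psi$ is a limit in this norm of functions in $C_0^\infty(\R^{n+1}_+)$. So again $E(\psi,u)=0$.
\end{proof}

The last lemma of this section is a version of Caccioppoli's inequality.

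\begin{lem}\label{lem:caccioppoli}
If $u$ is an energy solution and $s>0$, then $s\|\nabla^m\partial_tu^s\|_+\leq C\|\nabla^mu\|_+$.
\end{lem}

\begin{proof}
Let $v=\delta_\varepsilon u/\varepsilon$, an energy solution with $\|\nabla^{m-1}v\|_+\leq\|\nabla^mu\|_+$. For almost every $\sigma>0$ we have $\Tr v^\sigma\in H^1$ and $E(v^\sigma,v^\sigma)=E(\E(v^\sigma),v^\sigma)$. By \eqref{eqn:slice} and Lemma~\ref{lem:profile},
\[\|\nabla^mv^\sigma\|_+^2\leq C\|\nabla^m\E(v^\sigma)\|_+^2\leq C\|\nabla^{m-1}v(\sigma)\|\,\|\nabla^mv(\sigma)\|.\]
Hence
\[I:=\int_0^\infty\min(t,s)^2\|\nabla^mv(t)\|^2\,dt=\int_0^s2\sigma\|\nabla^mv^\sigma\|_+^2\,d\sigma\leq C\|\nabla^mu\|_+I^{1/2}.\]
Thus $s\|\nabla^mv^s\|_+\leq I^{1/2}\leq C\|\nabla^mu\|_+$. Let $\varepsilon\to0$.
\end{proof}

\section{A quadratic estimate}\label{sec:quadratic}

In this section all functions are defined on~$\R^n$. Let $P_s=(1-s^2\Delta)^{-1}$ and $Q_s=s\nabla P_s$. By Plancherel's theorem,
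\begin{equation}\label{eqn:PQ}
s\partial_sP_s=-2Q_s^*Q_s,\qquad \|Q_sf\|\leq\|\theta(s|\xi|)\widehat f\,\|\leq2\|Q_sf\|.
\end{equation}
Our goal is the following bound for the operators \eqref{eqn:K}.

\begin{thm}\label{thm:quadratic}
Let $b$ be a bounded matrix function and $f\in L^2(\R^n)$ an array. If $1\leq|\kappa|\leq2$, then
\[\int_0^\infty\|(K_{\kappa/s}-K_{1/s})(bP_sf)\|^2\dss\leq C\|b\|_{L^\infty}^2\|f\|^2.\]
\end{thm}

\subsection{A consequence of Carleson's lemma}
Let $\omega(x)=c_n(1+|x|^2)^{-(n+3)/2}$, normalized to have integral one, and let $\omega_s(x)=s^{-n}\omega(x/s)$.

\begin{defn}
A family $(T_s)_{s>0}$ of bounded linear operators between spaces of $L^2$ arrays, depending continuously on $s$, is \emph{local} if
\begin{equation}\label{eqn:local}
\omega_s*|T_sF|^2\leq C\,\omega_s*|F|^2\quad\text{on $\R^n$, for all $s$ and $F$.}
\end{equation}
It is \emph{admissible} if, in addition, $\int_0^r\|T_sF\|^2\,ds/s\leq Cr^n$ whenever $|F|\leq\one_B$ for a ball $B$ of radius~$r$.
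\end{defn}

Sums and compositions of local families are local, as is multiplication by a bounded function. The families $P_s$ and $Q_s$ are local, because the kernels of $P_1$ and $Q_1$ are integrable and decay exponentially, while $\omega(x+z)\leq C(1+|z|)^{n+3}\omega(x)$.

\begin{lem}\label{lem:para}
Let $T_s$ be admissible and $b$ a bounded matrix function. Let $h_s\in H^1$ be arrays depending continuously on $s$ in an interval $I\subset(0,\infty)$, and set $h^*=\sup_{s\in I}\omega_s*|h_s|$. Then
\begin{equation}\label{eqn:para}
\int_I\|T_s(bh_s)\|^2\dss\leq C\|b\|_{L^\infty}^2\Bigl(\int_I\|s\nabla h_s\|^2\dss+\|h^*\|^2\Bigr),
\end{equation}
where $C$ depends on the admissibility constants of $T_s$ but not on~$h_s$.

If $h_s=U_sF$, where $U_s$ is local, $|F|\leq\one_B$ for a ball $B$ of radius $r$, and $I\subset(0,r)$, then $\|h^*\|^2\leq Cr^n$, with $C$ depending on the locality constant of~$U_s$.
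\end{lem}

\begin{proof}
Treating one column of $b$ at a time, we may assume that $h_s$ is scalar and $|b|\leq1$. By \eqref{eqn:local}, $T_s$ extends continuously to $L^2(\omega\,dx)\supset L^\infty$, and \eqref{eqn:local} persists. Let $\mu(y,s)=(\omega_s*|T_sb|^2)(y)$. If $B$ has radius $r$, then $\omega_s*\one_{\R^n\setminus2B}\leq C(s/r)^3$ on $B$, and so
\[\int_0^r\!\!\int_B\mu(y,s)\,dy\dss\leq2\int_0^r\|T_s(b\one_{2B})\|^2\dss+Cr^n\int_0^r\frac{s^3}{r^3}\dss\leq Cr^n.\]
Now fix $y$ and $s$, and write $bh_s=cb+b(h_s-c)$ with the constant $c=(\omega_s*h_s)(y)$. Since the mean minimizes the mean square deviation, \eqref{eqn:local} gives
\[(\omega_s*|T_s(bh_s)|^2)(y)\leq2|c|^2\mu(y,s)+C\int\omega_s(z)|h_s(y-z)-h_s(y)|^2\,dz.\]
Integrate against $dy\,ds/s$. We have $|c|\leq Ch^*(x)$ for $|x-y|<s$, so the first term contributes at most $C\|h^*\|^2$ by Lemma~\ref{lem:carleson}. The integral in $y$ of the second term is at most $C\|\nabla h_s\|^2\int|z|^2\omega_s(z)\,dz=C\|s\nabla h_s\|^2$. This proves \eqref{eqn:para}.

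For the last claim let $x_B$ be the center of~$B$. If $s<r$, then
\[(\omega_s*|h_s|)(x)^2\leq C(\omega_s*\one_B)(x)\leq C(1+|x-x_B|/r)^{-n-3}.\qedhere\]
\end{proof}

\subsection{A minimization problem with two penalties}
Let $N\geq1$ be a constant, to be chosen in Lemma~\ref{lem:key}. For $z=(h,\phi)$ in $\V=H^1\times H^m$, put
\[Dz=he_\perp+\nabla_0^m\phi,\qquad R_sz=(Ns\nabla h,\ s^{-1}\nabla^{m-1}\phi,\ s^{-2}\nabla^{m-2}\phi,\ \dots,\ s^{-m}\phi).\]
The two terms of $Dz$ are pointwise orthogonal, so $\|Dz\|+\|R_sz\|$ is an equivalent norm on~$\V$. Given $F\in L^2$, let $z_s=(h_s,\phi_s)$ minimize $\langle Dz,ADz\rangle+\|R_sz\|^2-2\re\langle Dz,F\rangle$. By \eqref{eqn:slice} it exists and is the unique solution of
\begin{equation}\label{eqn:euler}
\langle Dz,ADz_s\rangle+\langle R_sz,R_sz_s\rangle=\langle Dz,F\rangle\quad\text{for all }z\in\V.
\end{equation}
Define
\[Y_sF=Dz_s,\qquad Z_sF=F-AY_sF,\qquad T_sF=R_sz_s.\]
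Let $Y_s^0$ and $T_s^0$ be defined in the same way with $\V$ replaced by $\V^0=\{0\}\times H^m$. These two operators do not depend on~$N$.

Taking $z=z_s$ in \eqref{eqn:euler} shows that
\begin{equation}\label{eqn:bounded}
\|Y_sF\|\leq\|F\|/\lambda,\qquad 0\leq\langle F,Y_sF\rangle\leq\|F\|^2/\lambda.
\end{equation}
Next, $s\partial_sR_s=JR_s$, where $J$ is the block diagonal matrix $\operatorname{diag}(1,-1,-2,\dots,-m)$. In terms of the isomorphism $\mathcal L_s=D^*AD+R_s^*R_s:\V\to\V^*$ we have $Y_s=D\mathcal L_s^{-1}D^*$ and $T_s=R_s\mathcal L_s^{-1}D^*$. Differentiating the inverse gives the identity on which the paper rests:
\begin{equation}\label{eqn:derivative}
s\partial_sY_s=-2\,T_s^*JT_s.
\end{equation}
Both \eqref{eqn:bounded} and \eqref{eqn:derivative} also hold for $Y_s^0$ and~$T_s^0$.

\begin{lem}\label{lem:local}
The family $T_s^0$ is local. So are $Y_s$, $Z_s$ and $T_s$, with constants depending on~$N$.
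\end{lem}

\begin{proof}
Fix $y$ and $s$, and let $\eta(x)=(1+\varepsilon^2|x-y|^2/s^2)^{-(n+3)/4}$ with $0<\varepsilon<1$. Then $|\nabla^j\eta|\leq C\varepsilon s^{-j}\eta$ for $1\leq j\leq m$. Writing $\D z=(Dz,R_sz)$, we have by the Leibniz rule
\[|\D(\eta z)-\eta\D z|\leq CN\varepsilon\,\eta|\D z|\quad\text{pointwise, for all }z\in\V.\]
Take $z=\eta^2z_s$ in \eqref{eqn:euler}, and apply this inequality to $\eta z_s$ and to~$z_s$. If $N\varepsilon$ is small, then $\|\D(\eta z_s)\|$ and $\|\eta\D z_s\|$ agree up to a factor of $2$, and \eqref{eqn:slice} gives
\[\min(\lambda,1)\|\D(\eta z_s)\|^2\leq C\|\eta F\|\,\|\eta\D z_s\|+CN\varepsilon\|\eta\D z_s\|^2.\]
Fixing $\varepsilon$ small enough, we get $\|\eta\D z_s\|\leq C\|\eta F\|$. Since $s^{-n}\eta^2$ is comparable to $\omega_s(y-\cdot)$, with constants depending only on $n$ and $\varepsilon$, this is \eqref{eqn:local} for $Y_s$ and~$T_s$. The same argument applies on $\V^0$, where we may take $N=1$.
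\end{proof}

\begin{lem}\label{lem:key}
There is a choice of $N=N(n,m,\lambda,\Lambda)$ for which $T_s$ and $Q_sZ_s$ are admissible.
\end{lem}

\begin{proof}
We use \eqref{eqn:derivative} three times. Let $|F|\leq\one_B$, where $B$ has radius $r$, and let $0<\varepsilon<r$. All the integrals over $(\varepsilon,r)$ below are finite, and our bounds do not depend on~$\varepsilon$.

\emph{Step 1: $T_s^0$ is admissible.} The first block of $T_s^0F$ vanishes, so \eqref{eqn:derivative} gives $s\partial_s\langle F,Y_s^0F\rangle\geq2\|T_s^0F\|^2$. By \eqref{eqn:bounded}, $\int_0^\infty\|T_s^0F\|^2\,ds/s\leq\|F\|^2/(2\lambda)\leq Cr^n$.

\emph{Step 2: $T_s$ is admissible.} Restricting \eqref{eqn:euler} to $z\in\V^0$ shows that $(0,\phi_s)$ solves the problem on $\V^0$ with datum $F-Ae_\perp h_s$. Thus
\[T_sF=(Ns\nabla h_s,0,\dots,0)+T_s^0(F-Ae_\perp h_s).\]
Let
\[I_1=\int_\varepsilon^r\|s\nabla h_s\|^2\dss,\qquad I_2=\int_\varepsilon^r\|T_s^0(F-Ae_\perp h_s)\|^2\dss.\]
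By \eqref{eqn:derivative} and \eqref{eqn:bounded},
\[N^2I_1-mI_2\leq\int_\varepsilon^r\langle T_sF,JT_sF\rangle\dss=\tfrac12\langle F,(Y_\varepsilon-Y_r)F\rangle\leq Cr^n.\]
On the other hand, $h_s$ is a component of $Y_sF$, and $Y_s$ is local. Step~1 and Lemma~\ref{lem:para}, applied to $T_s^0$ with $b=Ae_\perp$, give
\[I_2\leq C_0I_1+C(N)r^n.\]
Here $C_0\geq1$ is independent of $N$, because $T_s^0$ is; only the bound for $h^*$ involves~$N$. Choose $N^2=2mC_0$. The last two displays then give $I_1+I_2\leq Cr^n$, as required.

\emph{Step 3: $Q_sZ_s$ is admissible.} Let $p_s=P_sZ_sF$, so that $s\nabla p_s=Q_sZ_sF$, and let $I_3=\int_\varepsilon^r\|Q_sZ_sF\|^2\,ds/s$. By \eqref{eqn:PQ} and \eqref{eqn:derivative},
\[s\partial_s\langle Z_sF,P_sZ_sF\rangle=-2\|Q_sZ_sF\|^2+4\re\langle T_s(Ap_s),JT_sF\rangle.\]
The quantity being differentiated lies between $0$ and $Cr^n$. Since $P_sZ_s$ is local, Step~2 and Lemma~\ref{lem:para} give $\int_\varepsilon^r\|T_s(Ap_s)\|^2\,ds/s\leq C(I_3+r^n)$. Integrating the identity, and using the Cauchy--Schwarz inequality and Step~2, we find that
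\[I_3\leq Cr^n+C(I_3+r^n)^{1/2}r^{n/2}.\]
Hence $I_3\leq Cr^n$.
\end{proof}

\subsection{Comparison with the solution operator}
From now on $N$ is fixed as in Lemma~\ref{lem:key}.

\begin{lem}\label{lem:compare}
If $1\leq s|\tau|\leq2$, then $\|K_\tau F-Y_sF\|\leq C\|T_sF\|+C\|Q_sZ_sF\|$.
\end{lem}

\begin{proof}
Write $\psi=\psi_{\mathrm{lo}}+\psi_{\mathrm{hi}}$ for the splitting of a function into frequencies $s|\xi|\leq1$ and $s|\xi|>1$. The symbol of $\nabla_\tau^m$ has size comparable to $(|\xi|+|\tau|)^m$. It differs from $(i\tau)^me_\perp$ when $s|\xi|\leq1$, and from the symbol of $\nabla_0^m$ when $s|\xi|>1$, by at most $C\theta(s|\xi|)$ times that size. This has two consequences.

First, $Y_sF$ is close to $\nabla_\tau^mH^m$. Indeed, if $\psi_0=\phi_s+(i\tau)^{-m}(h_s)_{\mathrm{lo}}$, then
\begin{equation}\label{eqn:Yclose}
\|Y_sF-\nabla_\tau^m\psi_0\|\leq\|(\nabla_\tau^m-\nabla_0^m)\phi_s\|+C\|s\nabla h_s\|\leq C\|T_sF\|.
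\end{equation}

Second, $Z_sF$ is almost orthogonal to $\nabla_\tau^mH^m$. Given $\psi\in H^m$, let $z=((i\tau)^m\psi_{\mathrm{lo}},\psi_{\mathrm{hi}})\in\V$. Then $\|R_sz\|\leq C\|\nabla_\tau^m\psi\|$, and the Fourier transform of $\nabla_\tau^m\psi-Dz$ is bounded by $C\theta(s|\xi|)|\widehat{\nabla_\tau^m\psi}|$. Equation \eqref{eqn:euler} says that $\langle Dz,Z_sF\rangle=\langle R_sz,T_sF\rangle$. With \eqref{eqn:PQ} this gives
\begin{equation}\label{eqn:Zclose}
|\langle\nabla_\tau^m\psi,Z_sF\rangle|\leq C\|\nabla_\tau^m\psi\|\bigl(\|T_sF\|+\|Q_sZ_sF\|\bigr).
\end{equation}

Now $X=K_\tau F-\nabla_\tau^m\psi_0$ lies in $\nabla_\tau^mH^m$, so by \eqref{eqn:K},
\[\lambda\|X\|^2\leq\langle X,AX\rangle=\langle X,Z_sF\rangle+\langle X,A(Y_sF-\nabla_\tau^m\psi_0)\rangle.\]
The lemma follows from \eqref{eqn:Yclose} and \eqref{eqn:Zclose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
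Compare both $K_{\kappa/s}$ and $K_{1/s}$ with $Y_s$ by Lemma~\ref{lem:compare}. Then apply \eqref{eqn:para} to the admissible families $T_s$ and $Q_sZ_s$, with $P_sf$ in the role of~$h_s$. By \eqref{eqn:PQ}, $\int_0^\infty\|s\nabla P_sf\|^2\,ds/s\leq\|f\|^2$. Also $\omega_s*|P_sf|\leq C\omega_s*|f|$, so $\|h^*\|\leq C\|f\|$ by the maximal theorem.
\end{proof}

\section{A bound on the Newton potential}\label{sec:newton}

The next theorem takes the place of the layer potential estimates used in \cite{BHM18}.

\begin{thm}\label{thm:newton}
Let $\Phi$ be a profile with majorant $\rho$, and let $b=b(x)$ be a bounded matrix function. Suppose that $u\in\dot W^2_m(\R^{n+1})$ satisfies
\begin{equation}\label{eqn:newton}
\langle\nabla^m\varphi,A\nabla^mu\rangle_{\R^{n+1}}=\langle\nabla^m\varphi,b\Phi\rangle_+\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
Then
\[\int_0^\infty\bigl(\|\delta_s\nabla^mu\|_+^2+\|\delta_{-s}\nabla^mu\|_-^2\bigr)\frac{ds}{s^2}\leq C\|b\|_{L^\infty}^2\|\rho\|^2.\]
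\end{thm}

\begin{proof}
Normalize so that $\|b\|_{L^\infty}=\|\rho\|=1$. For $\tau\neq0$ define $f_\tau\in L^2(\R^n)$ by
\[\widehat{f_\tau}(\xi)=i\tau\int_0^\infty e^{-i\tau t}\,\widehat\Phi(\xi,t)\,dt.\]
Then $|\widehat{f_\tau}|\leq|\tau|\rho/|\xi|$, and two integrations by parts give $|\widehat{f_\tau}-\widehat\Phi(\cdot,0)|\leq2|\xi|\rho/|\tau|$. Hence, if $1\leq|\kappa|\leq2$, the Fourier transform of $f_{\kappa/s}-P_s\Phi(0)$ is bounded by $C\theta(s|\xi|)\rho$. Put
\[X(\tau)=K_\tau(bf_\tau),\qquad c(\kappa)=\Bigl(\int_0^\infty\|X(\kappa/s)-X(1/s)\|^2\dss\Bigr)^{1/2}.\]
By Theorem~\ref{thm:quadratic} and the uniform boundedness of $K_\tau$, we have $c(\kappa)\leq C$ for $1\leq|\kappa|\leq2$. The dilation invariance of $ds/s$ gives $c(2^{\pm1}\kappa)\leq c(\kappa)+c(2)$. Therefore
\[c(\kappa)\leq C\bigl(1+\bigl|\log|\kappa|\bigr|\bigr)\quad\text{for all }\kappa\neq0.\]

Let $U=\nabla^mu$ and let $\widetilde U(\tau)=\int e^{-i\tau t}U(t)\,dt$ be its Fourier transform in~$t$. For almost every $\tau$ we have $\widetilde U(\tau)\in\nabla_\tau^mH^m$. Equation \eqref{eqn:newton} extends to Schwartz functions, and we test it with $\psi(x)\eta(t)$, where $\widetilde\eta\in C_0^\infty(\R\setminus\{0\})$. Comparing with \eqref{eqn:K} shows that $i\tau\widetilde U(\tau)=X(\tau)$ for almost every~$\tau$. It follows that the function
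\[\delta_sU(t)-\one_{(-s,0)}(t)X(1/s)\]
has Fourier transform $(e^{is\tau}-1)(X(\tau)-X(1/s))/(i\tau)$. We discard the interval $-s<t<0$, apply Plancherel's theorem, and substitute $\tau=\kappa/s$:
\[\|\delta_sU\|_+^2+\|\delta_{-s}U\|_-^2\leq\frac{s}{2\pi}\int_\R\frac{|e^{i\kappa}-1|^2}{\kappa^2}\|X(\kappa/s)-X(1/s)\|^2\,d\kappa.\]
The integral of the right side against $ds/s^2$ is at most $\int_\R\min(1,\kappa^{-2})\,c(\kappa)^2\,d\kappa\leq C$.
\end{proof}

\section{The Rellich inequality and uniqueness}\label{sec:rellich}

This section is independent of Sections~\ref{sec:quadratic} and~\ref{sec:newton}. Both of its results come from comparing a solution with its vertical translates, which requires no regularity at the boundary.

\begin{lem}\label{lem:rellich}
Let $w$ be an energy solution with $\M w=g\in L^2(\R^n)$. Then
\[\frac1s\int_0^s\|\nabla^mw(t)\|^2\,dt\leq\frac4{\lambda^2}\|g\|^2\quad\text{for all }s>0,\]
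and $\|\nabla_x\Tr w\|\leq C\|g\|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:weak}, $E(\varphi,w)=\langle\Tr\varphi,g\rangle$ for $\varphi\in C_0^\infty(\R^{n+1})$. Since $\nabla^{m-1}\delta_sw\in L^2(\R^{n+1}_+)$, Lemma~\ref{lem:sobolev}(b) allows us to take $\varphi=\delta_sw$. By \eqref{eqn:slice} and self-adjointness,
\begin{align*}
\lambda\int_0^s\|\nabla^mw(t)\|^2\,dt&\leq E(w,w)-E(w^s,w^s)=-2\re E(\delta_sw,w)-E(\delta_sw,\delta_sw)\\
&\leq2\|g\|\,\|\Tr\delta_sw\|\leq2\|g\|\int_0^s\|\nabla^mw(t)\|\,dt.
\end{align*}
Now use the Cauchy--Schwarz inequality, and then \eqref{eqn:weaklimit}.
\end{proof}

\begin{thm}\label{thm:unique}
Let $w$ be a solution for which the left side of \eqref{eqn:main} is finite. If $\M w=0$, then $\nabla^mw=0$.
\end{thm}

\begin{proof}
Let $W=\nabla^mw$, extended by zero to $t<0$. For $s>0$ we have $\delta_sW\in L^2(\R^{n+1})$, because $\|W(t)\|$ is bounded and
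\[\|\delta_sW\|_+\leq\int_0^s\|\nabla^m\partial_tw^\sigma\|_+\,d\sigma\leq s^{1/2}S(\partial_tw).\]
By Lemma~\ref{lem:weak}, $\langle\nabla^m\varphi,AW\rangle_{\R^{n+1}}=0$ for all $\varphi\in C_0^\infty(\R^{n+1})$. By translation and density,
\begin{equation}\label{eqn:orthogonal}
\langle\nabla^m\varphi,A\,\delta_sW\rangle_{\R^{n+1}}=0\quad\text{for all }\varphi\in\dot W^2_m(\R^{n+1}).
\end{equation}
Let $d(s)=\langle\delta_sW,A\,\delta_sW\rangle_{\R^{n+1}}$. By \eqref{eqn:slice}, $d(s)\geq\lambda\|\delta_sW\|_{\R^{n+1}}^2$.

We have $\delta_{2s}W=(\delta_sW)^s+\delta_sW$. The second term is supported in $t\geq-s$. There the first term equals $\nabla^m(w^{2s}-w^s)$, so by Lemma~\ref{lem:sobolev}(a) it agrees there with the $m$th gradient of an element of $\dot W^2_m(\R^{n+1})$. By \eqref{eqn:orthogonal} and self-adjointness, both cross terms in $d(2s)$ vanish. Thus $d(2s)=2d(s)$.

By \eqref{eqn:weaklimit} and Lemma~\ref{lem:profile}, $\Phi=\one_{t\geq0}\nabla^m\E w$ is a profile. The array $W-\Phi$ is an $m$th gradient on $\R^{n+1}$, and so $\delta_s(W-\Phi)$ is the $m$th gradient of an element of $\dot W^2_m(\R^{n+1})$. By \eqref{eqn:orthogonal}, $d(s)=\langle\delta_s\Phi,A\,\delta_sW\rangle_{\R^{n+1}}$. Hence $d(s)\leq C\|\delta_s\Phi\|_{\R^{n+1}}^2$, which is $o(s)$ as $s\to\infty$ by \eqref{eqn:profile}.

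It follows that $d(s)=2^{-j}d(2^js)\to0$ as $j\to\infty$. So $\delta_sW=0$ for every $s>0$. Since $W$ vanishes for $t<0$, it vanishes everywhere.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Call an array $g$ \emph{regular} if $\widehat g\in C_0^\infty(\R^n\setminus\{0\})$. Regular arrays are dense in $L^2(\R^n)$ and in $\dot W^2_{-1}(\R^n)$. For regular $g$, the functional $\varphi\mapsto\langle\Tr\varphi,g\rangle$ is bounded on $\dot W^2_m(\R^{n+1}_+)$ by Lemma~\ref{lem:sobolev}(c). The Lax--Milgram theorem and Lemma~\ref{lem:weak} then provide an energy solution with Neumann data~$g$. It remains to estimate such solutions.

\subsection{Square integrable data}

\begin{lem}\label{lem:apriori}
Every energy solution $w$ with $\M w=g\in L^2(\R^n)$ satisfies \eqref{eqn:main}.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:rellich} and~\ref{lem:profile}, the array $\nabla^m\E w$ and the array $G$ associated to $g$ are profiles whose majorants have norm at most $C\|g\|$. Let $u=w-\E w$ for $t>0$ and $u=0$ for $t<0$. Then $u\in\dot W^2_m(\R^{n+1})$, by Lemmas~\ref{lem:sobolev}(c) and~\ref{lem:profile}, and
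\[\langle\nabla^m\varphi,A\nabla^mu\rangle_{\R^{n+1}}=\langle\nabla^m\varphi,G-A\nabla^m\E w\rangle_+\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).\]
This is \eqref{eqn:newton} with $b=(I,-A)$ and $\Phi=(G,\nabla^m\E w)$. Let $q(s)=s^{-1}\|\delta_s\nabla^mw\|_+$. Theorem~\ref{thm:newton} for $u$, together with \eqref{eqn:profile} for $\nabla^m\E w$, gives $\int_0^\infty q(s)^2\,ds\leq C\|g\|^2$.

Lemma~\ref{lem:caccioppoli}, applied to $\delta_sw$, shows that $\|\nabla^m\partial_t(w^{2s}-w^s)\|_+\leq Cq(s)$. Applied to $w$, it shows that $\|\nabla^m\partial_tw^s\|_+\to0$ as $s\to\infty$. Therefore $\|\nabla^m\partial_tw^s\|_+\leq C\sum_{j\geq0}q(2^js)$, and taking norms in $L^2(ds)$,
\[S(\partial_tw)\leq C\sum_{j\geq0}2^{-j/2}\|g\|\leq C\|g\|.\]
Finally, by Lemma~\ref{lem:rellich},
\[\|\nabla^mw(t)\|\leq\frac1t\int_t^{2t}\|\nabla^mw(\sigma)\|\,d\sigma+\int_t^{2t}\|\nabla^m\partial_\sigma w(\sigma)\|\,d\sigma\leq C\|g\|+S(\partial_tw).\qedhere\]
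\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose regular $g_j\to g$ in $L^2(\R^n)$, and let $w_j$ be the corresponding energy solutions. By Lemma~\ref{lem:apriori} they form a Cauchy sequence for the seminorm defined by the left side of \eqref{eqn:main}. By Poincar\'e's inequality they converge, modulo polynomials, to a function $w$ satisfying \eqref{eqn:main}. For $\varphi\in C_0^\infty(\R^{n+1})$, the identity $E(\varphi,w_j)=\langle\Tr\varphi,g_j\rangle$ passes to the limit. So $w$ is a solution, and $\M w=g$ by Lemma~\ref{lem:weak}. Uniqueness is Theorem~\ref{thm:unique}.
\end{proof}

\subsection{Rough data}
Let $\|\M v\|_*$ be the least $\nu\in[0,\infty]$ such that $|\langle\Tr\varphi,\M v\rangle|\leq\nu\|\nabla_x\Tr\varphi\|$ for all $\varphi\in C_0^\infty(\R^{n+1})$. We show that this quantity is comparable to $S(v)$. Observe that if $v$ is a solution with $S(v)<\infty$, then each $v^\sigma$, $\sigma>0$, is an energy solution, and by dominated convergence
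\begin{equation}\label{eqn:dense}
S(v^\sigma-v)^2=\int_0^\infty\|\delta_\sigma\nabla^mv^s\|_+^2\,ds\to0\quad\text{as }\sigma\to0^+.
\end{equation}

\begin{lem}\label{lem:trace}
If $v$ is a solution with $S(v)<\infty$, then the limit \eqref{eqn:M} exists and $\|\M v\|_*\leq CS(v)$.
\end{lem}

\begin{proof}
Fix $\varphi\in C_0^\infty(\R^{n+1})$ and $\varepsilon>0$. Then $\Phi(t)=\nabla^m\E\varphi(t+\varepsilon)$, $t\geq0$, is a profile in $L^2(\R^{n+1}_+)$ whose majorant has norm at most $C\|\nabla_x\Tr\varphi\|$. By the Lax--Milgram theorem there is a $u$ satisfying \eqref{eqn:newton} with $b=A$, for all test functions in $\dot W^2_m(\R^{n+1})$. Let
\[\beta(s)=\langle\nabla^mv^{\varepsilon+s},A\Phi\rangle_+.\]
This function is continuous on $[0,\infty)$ and tends to zero at infinity. Hence
\[\beta(0)\log2=\int_0^\infty(\beta(s)-\beta(2s))\dss.\]

Fix $s>0$, and let $y\in\dot W^2_m(\R^{n+1})$ extend $v^{\varepsilon+s}|_{\R^{n+1}_+}$ as in Lemma~\ref{lem:sobolev}(a). Testing \eqref{eqn:newton} with $\delta_sy$ gives
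\[\beta(2s)-\beta(s)=\langle\nabla^m\delta_sy,A\nabla^mu\rangle_{\R^{n+1}}=\langle A\nabla^my,\nabla^m\delta_{-s}u\rangle_{\R^{n+1}}.\]
Now $y$ is an energy solution in $\R^{n+1}_+$. By Lemma~\ref{lem:sobolev}(d), the right side does not change if we replace $\delta_{-s}u$ by any extension of its restriction to $\R^{n+1}_-$. Thus
\[|\beta(2s)-\beta(s)|\leq C\|\nabla^mv^s\|_+\,\|\delta_{-s}\nabla^mu\|_-.\]
By the Cauchy--Schwarz inequality and Theorem~\ref{thm:newton},
\[\Bigl|\int_\varepsilon^\infty\langle\nabla^m\E\varphi(t),A\nabla^mv(t)\rangle\,dt\Bigr|=|\beta(0)|\leq CS(v)\|\nabla_x\Tr\varphi\|,\]
uniformly in~$\varepsilon$. The limit as $\varepsilon\to0$ exists for energy solutions. By this bound and \eqref{eqn:dense}, it exists for~$v$.
\end{proof}

\begin{lem}\label{lem:apriori:rough}
Every energy solution $v$ satisfies $S(v)\leq C\|\M v\|_*$.
\end{lem}

\begin{proof}
Assume that $\nu=\|\M v\|_*$ is finite. We apply Lemma~\ref{lem:apriori} to an approximate antiderivative of~$v$. For $\varepsilon>0$ let $w=\int_0^\infty e^{-\varepsilon s}v^s\,ds$, the integral being taken in $\dot W^2_m(\R^{n+1}_+)$. This is an energy solution, and $W=\nabla^mw$ satisfies $\partial_tW=\varepsilon W-\nabla^mv$. Suppose that $\Psi=\nabla^m\psi$ and $\partial_t\Psi$ lie in $L^2(\R^{n+1}_+)$. Integration by parts in $t$ gives
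\begin{equation}\label{eqn:parts}
\langle\partial_t\Psi+\varepsilon\Psi,AW\rangle_++\langle\Psi(0),AW(0)\rangle=E(\psi,v),
\end{equation}
and $|E(\psi,v)|\leq C\nu\|\Psi(0)\|$ by Lemmas~\ref{lem:weak} and~\ref{lem:sobolev}(b).

First take $\psi=w$. Then \eqref{eqn:parts} becomes
\[2\varepsilon E(w,w)+\langle W(0),AW(0)\rangle=2\re E(w,v)\leq C\nu\|W(0)\|.\]
So $\|W(0)\|\leq C\nu$ and $\varepsilon\|W\|_+^2\leq C\nu^2$.

Next, given $\varphi\in C_0^\infty(\R^{n+1})$, take $\psi=\int_0^\infty e^{-\varepsilon s}(\E\varphi)^{-s}\,ds\in\dot W^2_m(\R^{n+1})$. Then $\partial_t\Psi+\varepsilon\Psi=\nabla^m\E\varphi$, and by Lemma~\ref{lem:profile},
\[|\widehat\Psi(\xi,0)|\leq C\int_0^\infty e^{-s|\xi|}|\xi|\,|\widehat{\Tr\varphi}(\xi)|\,ds=C|\widehat{\Tr\varphi}(\xi)|.\]
Now \eqref{eqn:parts} gives $|E(\E\varphi,w)|\leq C\nu\|\Tr\varphi\|$. By the Riesz representation theorem, $\M w=g$ for some $g$ with $\|g\|\leq C\nu$. Lemma~\ref{lem:apriori} yields
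\[\int_0^\infty\|\varepsilon W(t)-\nabla^mv(t)\|^2\,t\,dt\leq C\nu^2.\]
As $\varepsilon\to0$ we have $\|\varepsilon W\|_+^2\leq C\varepsilon\nu^2\to0$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Choose regular $g_j\to g$ in $\dot W^2_{-1}(\R^n)$, and let $v_j$ be the corresponding energy solutions. By Lemma~\ref{lem:apriori:rough} they form a Cauchy sequence for the seminorm~$S$. Their limit $v$ is a solution with $S(v)\leq C\|g\|_{\dot W^2_{-1}(\R^n)}$, and $\M v=g$ by Lemma~\ref{lem:trace}.

For uniqueness, let $v$ be a solution with $S(v)<\infty$ and $\M v=0$. By Lemmas~\ref{lem:apriori:rough} and~\ref{lem:trace},
\[S(v^\sigma)\leq C\|\M(v^\sigma-v)\|_*\leq CS(v^\sigma-v).\]
Letting $\sigma\to0$ and using \eqref{eqn:dense}, we find that $S(v)=0$.
\end{proof}

\begin{thebibliography}{AHLMT02}

\bibitem[AS16]{AS16}
S.~Armstrong and C.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 423--481.

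\bibitem[AAM10]{AAM10}
P.~Auscher, A.~Axelsson, and A.~McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. \textbf{48} (2010), 253--287.

\bibitem[AHLMT02]{AHLMT02}
P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh, and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem[AKM06]{AKM06}
A.~Axelsson, S.~Keith, and A.~McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006), 455--497.

\bibitem[Bar17]{Bar17}
A.~Barton, \emph{Layer potentials for general linear elliptic systems}, Electron. J. Differential Equations \textbf{2017}, no.~309, 1--23.

\bibitem[Bar21]{Bar21}
A.~Barton, \emph{The $\dot W^{-1,p}$ Neumann problem for higher order elliptic equations}, Comm. Partial Differential Equations \textbf{46} (2021), 1195--1245.

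\bibitem[Bar25]{Bar25}
A.~Barton, \emph{The $L^p$ Neumann problem for higher order elliptic equations}, Mem. Differ. Equ. Math. Phys. \textbf{96} (2025).

\bibitem[BHM17]{BHM17}
A.~Barton, S.~Hofmann, and S.~Mayboroda, \emph{Square function estimates on layer potentials for higher-order elliptic equations}, Math. Nachr. \textbf{290} (2017), 2459--2511.

\bibitem[BHM18]{BHM18}
A.~Barton, S.~Hofmann, and S.~Mayboroda, \emph{The Neumann problem for higher order elliptic equations with symmetric coefficients}, Math. Ann. \textbf{371} (2018), 297--336.

\bibitem[BHM19a]{BHM19a}
A.~Barton, S.~Hofmann, and S.~Mayboroda, \emph{Bounds on layer potentials with rough inputs for higher order elliptic equations}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 613--653.

\bibitem[BHM19b]{BHM19b}
A.~Barton, S.~Hofmann, and S.~Mayboroda, \emph{Dirichlet and Neumann boundary values of solutions to higher order elliptic equations}, Ann. Inst. Fourier (Grenoble) \textbf{69} (2019), 1627--1678.

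\bibitem[CJS89]{CJS89}
R.~Coifman, P.~Jones, and S.~Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. \textbf{2} (1989), 553--564.

\bibitem[CM86]{CM86}
R.~Coifman and Y.~Meyer, \emph{Nonlinear harmonic analysis, operator theory and P.D.E.}, Beijing lectures in harmonic analysis, Ann. of Math. Stud., vol.~112, Princeton Univ. Press, 1986, pp.~3--45.

\bibitem[Dav95]{Dav95}
E.~B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. \textbf{132} (1995), 141--169.

\bibitem[FS72]{FS72}
C.~Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem[GH12]{GH12}
A.~Grau de la Herr\'an and S.~Hofmann, \emph{Generalized local $Tb$ theorems for square functions, and applications}, arXiv:1212.5870.

\bibitem[HKMP15]{HKMP15}
S.~Hofmann, C.~Kenig, S.~Mayboroda, and J.~Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. \textbf{28} (2015), 483--529.

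\bibitem[JK81]{JK81}
D.~Jerison and C.~Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981), 203--207.

\bibitem[KP93]{KP93}
C.~Kenig and J.~Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients}, Invent. Math. \textbf{113} (1993), 447--509.

\bibitem[MM13]{MM13}
Y.~Maekawa and H.~Miura, \emph{On domain of Poisson operators and factorization for divergence form elliptic operators}, arXiv:1307.6517.

\bibitem[Mou26]{Mou26}
M.~Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem[Ste93]{Ste93}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
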